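# Many walks driven by one Brownian vacancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single vacancy performs a simple random walk on an otherwise full square lattice. We find the joint law of the displacements and the numbers of steps of any finite set of tagged particles after $n$ steps of the vacancy. Its transform is an explicit rational function, up to an error $O(\ln\ln n/\sqrt{\ln n})$ that is uniform in the initial positions. For $m$ nearby particles, the known one-particle density $K_0$ is replaced by one involving $K_{m-1}$. We then show that the $K_0$ law holds almost surely in a single run, as the histogram of all displacements. Finally, the least number of moves that restores the crystal is almost surely asymptotic to $\sqrt{\pi/(\pi-1)}\;n/\sqrt{\ln n}$.

## 1. Introduction

When diffusion in a crystal is carried by vacancies, one defect moves a great many atoms. Each atom waits for the same defect, so their motions are dependent. How strong is this dependence, and how far does it reach? Can the law of one atom be seen in a single realization? How much of the vacancy's work is needed to undo the disorder it has created?

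For one tagged particle the problem was solved by Brummelhuis and Hilhorst [1] in the plane and by Toroczkai [2] in every dimension. The plane is the critical case. There the number of steps of the particle is exponentially distributed on the scale $\ln n$, and its displacement has a Bessel density $K_0$ on the scale $\sqrt{\ln n}$. These derivations use the fact that the vacancy sees the same surroundings after each encounter. A second tag destroys this renewal structure.

We answer the three questions in the plane. Section 2 formulates the problem and gives an exact identity for several tags. Section 3 collects the lattice functions that enter it. The joint law and all its limits are derived in Sections 4.1 and 4.2, and the single-run law in Section 4.3. In Section 4.4 we use the two-particle law to find the exact cost of restoring the crystal.

We close with some remarks on earlier work. The one-particle theory has been rederived [3], put in continuum form [4] and extended to a biased tracer [5]. Laws for several tags are known on the line [6]. On a finite board the model is the sliding puzzle, whose mixing was studied in [7, 8]. Hough [9] recently proved cutoff for it by showing, at the level of the spectrum, that tiles are nearly independent. At those times the vacancy has covered the board many times, whereas on the infinite lattice the particles remain dependent in the limit. Gaussian mixtures over a local time are familiar for additive functionals of planar motion [10], and our rational function has the form of Kac's formula for local times at fixed sites [11]. The new point is that it holds, uniformly, for moving particles that obstruct one another.

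For the related mixer chain on $\mathbb Z^2$, Yadin [12] suggested without proof that the distance from the initial state has order $n/\sqrt{\ln n}$. Theorem 4 proves the counterpart for the vacancy, with the constant and almost surely. Erschler and Zheng [13] proved a strong law of this type for planar lamplighters. Zhong [14] showed that on a large square board the optimal solution length is close to the sum of the tile distances, by feeding tiles through corridors. Our conveyor in Appendix B is a local variant of that idea. We have not found the results of Section 4 for several particles, or the almost sure laws, in the literature.

## 2. Formulation of the problem and the evolution of several tags

The vacancy $S_t$ is a simple random walk on $\mathbb Z^2$ with $S_0=0$. Every other site initially holds one particle, which we label by that site. In each *move* the vacancy changes places with the particle on the site it enters. We use the following notation.

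- $X_t(x)$ is the position of particle $x$, and $\rho_t(x)=X_t(x)-x$ is its displacement.
- $N_t(x)$ is the number of steps it has made, and $R_t(x)=S_t-X_t(x)$.
- $\mathcal V_n$ is the set of particles moved by time $n$. It equals $\{S_0,\dots,S_n\}\setminus\{0\}$.
- $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the lattice ($\ell^1$) norm, and $e$ denotes a unit lattice vector.
- $\Delta F(r)=\frac14\sum_eF(r+e)-F(r)$.
- $\ell=\ln n$ and $\kappa^2=4\pi(\pi-1)$.

Throughout, $n$ is large, and $C$ denotes constants independent of $n$ and of the initial positions.

Tag the distinct particles $x_1,\dots,x_m$ and write $X^j_t,\rho^j_t,N^j_t,R^j_t$ for their variables. Given $\theta_j\in\mathbb R^2$, $\mu_j\ge0$ and bounded functions $F_j:\mathbb Z^2\to\mathbb C$, put

$$Z_t=\prod_j \exp\big(i\theta_j\cdot\rho_t^j-\mu_jN_t^j\big),\qquad U_t=1+\sum_jF_j(R_t^j).$$

If $R^j_t=e$, then with probability $1/4$ the vacancy hits particle $j$. The particle moves by $e$, the vector $R^j$ becomes $-e$ rather than $0$, and $Z$ is multiplied by $z_j(e)=\exp(i\theta_j\cdot e-\mu_j)$. Each other $R^l$ makes an ordinary step. Hence, with $\mathcal F_t$ the history up to time $t$,

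$$\mathbb E[Z_{t+1}U_{t+1}-Z_tU_t\mid\mathcal F_t]=Z_t\sum_j\Phi_j, \tag{1}$$

where

$$\Phi_j=\Delta F_j(R^j_t)+\tfrac14\mathbf 1_{\{|R^j_t|=1\}}\Big[z_j(R^j_t)\big(B_j+F_j(-R^j_t)\big)-B_j-F_j(0)\Big],$$

$$B_j=1+\sum_{l\ne j}F_l(X^j_t-X^l_t).$$

We shall choose the $F_j$ so that $Z_tU_t$ is nearly a martingale and $U_n$ is nearly $1$.

## 3. Lattice Green functions

We quote some standard facts [15, 16]. The transition probabilities satisfy $p_t(x)\le C/(t+1)$. The potential kernel $a$ has the symmetries of the lattice, is subadditive, and satisfies $\Delta a=\delta_0$ and

$$a(0)=0,\quad a(1,0)=1,\quad a(1,1)=\tfrac4\pi,\quad a(2,0)=4-\tfrac8\pi,$$

$$a(x)=\tfrac2\pi\ln|x|+\text{const}+O(|x|^{-2}).$$

The function $G_n(x)=\sum_{t<n}p_t(x)$ satisfies $\Delta G_n=p_n-\delta_0$ and, uniformly in $x$,

$$\frac{\pi G_n(x)}{\ell}=g_n(x)+O(1/\ell),\qquad g_n(x):=\Big[1-\frac{\ln(1+|x|^2)}{\ell}\Big]_+ . \tag{2}$$

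Since $G_n(x)=\mathbb E\,a(x+S_n)-a(x)$, subadditivity gives

$$|G_n(x)-G_n(y)|\le2a(x-y)\le C\ln(2+|x-y|). \tag{3}$$

The number of visited sites obeys [17]

$$|\mathcal V_n|\sim\pi n/\ell\quad\text{almost surely and in mean.} \tag{4}$$

Put $c=\frac{\pi}{8(\pi-1)}$ and $\beta=\frac{\pi-2}{2(\pi-1)}$, so that $4c+\beta=1$. Define a dipole and a quadrupole by

$$\varphi(r)=c\,\big(a(r+e_1)-a(r-e_1),\ a(r+e_2)-a(r-e_2)\big),$$

$$\chi(r)=a(r+e_1)+a(r-e_1)-a(r+e_2)-a(r-e_2).$$

Both vanish at $0$ and are harmonic except at the unit vectors. Let $\sigma(\pm e_1)=1$ and $\sigma(\pm e_2)=-1$. Then

$$\varphi(e)=\beta e,\quad\Delta\varphi(e)=-ce,\quad\chi(e)=\big(4-\tfrac{16}\pi\big)\sigma(e),\quad\Delta\chi(e)=\sigma(e). \tag{5}$$

Moreover $\chi$ is bounded, $\varphi(r)=O(|r|^{-1})$ and $\varphi(r+e)-\varphi(r)=O(|r|^{-2})$.

**Lemma 1.** *Let $A^j_n=\#\{t<n:|R^j_t|=1\}$, so that $N_n^j\le A_n^j$.*

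*(a) $\mathbb EA^j_n\le C\ell$ and $\mathbb E(A^j_n)^2\le C\ell^2$.*

*(b) For $l\ne j$ and every $D\in\mathbb Z^2$,*
$$\mathbb E\,\#\{t<n:|R^j_t|=1,\ X^l_t-X^j_t=D\}\le C\ln\ell .$$

*(c) $\mathbb E\sum_x|\rho_n(x)|^2\le Cn$.*

*(d) For $n/\ell\le t\le n$, the expected number of sites within distance $\ell$ of $\{S_0,\dots,S_t\}$ is at most $Ct/\ell$.*

*Proof.* (a) A hit replaces the value $a(0)=0$ by $a(-e)=1$. Thus $a(R^j_t)-A^j_t/4$ is a martingale. Since $\|R^j_n-R^j_0\|\le2n$, subadditivity gives the first bound. That bound is uniform in the starting point, so the Markov property gives the second.

(b) This is proved in Appendix A.

(c) The process $M_t(x)=\rho_t(x)+\varphi(R_t(x))$ is a martingale. Indeed, by (5), its drift at $R_t=e$ is $-ce+(1-\beta)e/4=0$. The conditional variance of an increment is at most $C|R_t(x)|^{-4}$. At each time, $x\mapsto R_t(x)$ is a bijection of $\mathbb Z^2\setminus\{0\}$. Therefore $\mathbb E\sum_x|M_n(x)-M_0(x)|^2\le Cn$. Now use the boundedness of $\varphi$ and $|\mathcal V_n|\le n$.

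(d) By (2), $G_t(y)\ge\ell/4$ for $|y|\le\ell$. So the probability of coming within distance $\ell$ of $x$ by time $t$ is at most $4G_{2t}(x)/\ell$. Summing over $x$ gives $8t/\ell$. ∎

## 4. Properties of the walks performed by the particles

### 4.1. The joint law of the displacements and the numbers of steps

For $k_j\in\mathbb R^2$ and $s_j\ge0$ define

$$\lambda_j=s_j+\frac{|k_j|^2}{\kappa^2},\quad \Lambda=\mathrm{diag}(\lambda_j),\quad\Gamma_{jl}=g_n(x_j-x_l),\quad\gamma_j=g_n(x_j).$$

Let $\mathbf 1$ be the vector of ones.

**Theorem 1.** *Fix $m$, and let $(k_j,s_j)_{j\le m}$ range over a bounded set. Uniformly over that set and over all distinct $x_1,\dots,x_m\ne0$,*

$$\mathbb E\exp\sum_j\Big(\frac{ik_j\cdot\rho^j_n}{\sqrt\ell}-\frac{\pi s_jN^j_n}{\ell}\Big)=1-\gamma^{T}\Lambda(I+\Gamma\Lambda)^{-1}\mathbf 1+O\Big(\frac{\ln\ell}{\sqrt\ell}\Big). \tag{6}$$

*Proof.* Take $\theta_j=k_j/\sqrt\ell$ and $\mu_j=\pi s_j/\ell$. The left side of (6) is then $\mathbb EZ_n$, and $|Z_t|\le1$.

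*Choice of the functions.* Let $\hat\Gamma_{jl}=\pi G_n(x_j-x_l)/\ell$. The Fourier transform of $G_n$ is $\sum_{t<n}\omega^t$ with $\omega\in[-1,1]$, and this is nonnegative. So $\hat\Gamma$ is positive semidefinite, and

$$\det(I+\hat\Gamma\Lambda)=\det(I+\Lambda^{1/2}\hat\Gamma\Lambda^{1/2})\ge1 .$$

The entries of $\hat\Gamma$ are bounded, so $u=(I+\hat\Gamma\Lambda)^{-1}\mathbf 1$ is bounded. By (2), $I+\Gamma\Lambda$ is also invertible for large $n$, and its inverse differs from that of $I+\hat\Gamma\Lambda$ by $O(1/\ell)$. Set

$$w_j=\frac{\pi\lambda_ju_j}{\ell},\qquad v_j=\frac{u_j(\theta_{j,1}^2-\theta_{j,2}^2)}{4(\pi-1)(8-16/\pi)},$$

$$F_j=-w_jG_n+iu_j\,\theta_j\cdot\varphi+v_j\chi .$$

Both $w_j$ and $v_j$ are $O(1/\ell)$, and the definition of $u$ reads

$$u_j=1-\sum_lw_lG_n(x_j-x_l). \tag{7}$$

*The drift.* If $|R^j_t|>1$, then $\Phi_j=-w_jp_n(R_t^j)=O(1/(n\ell))$.

Suppose that $R^j_t=e$. Put $y=\theta_j\cdot e$ and $\eta_j=B_j-w_jG_n(e)-u_j$. Using (5) and $G_n(0)-G_n(e)=1-p_n(0)$, we obtain

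$$4\Phi_j=u_j\big[z_j(1-i\beta y)-1-4icy\big]+w_j+v_j\sigma(e)\big[4+z_j(4-\tfrac{16}\pi)\big]+(z_j-1)\eta_j+O\big(\tfrac1{n\ell}\big).$$

Now $z_j=1+iy-y^2/2-\mu_j+O(\ell^{-3/2})$. Since $4c+\beta=1$ and $\frac12-\beta=\frac1{2(\pi-1)}$, the first bracket equals

$$-\frac{y^2}{2(\pi-1)}-\mu_j+O(\ell^{-3/2}).$$

Here $y^2=\frac12|\theta_j|^2+\frac12\sigma(e)(\theta_{j,1}^2-\theta_{j,2}^2)$. The term $w_j$ cancels the contributions of $\mu_j$ and $|\theta_j|^2$. The term with $v_j$ cancels the part proportional to $\sigma(e)$, up to $O(\ell^{-3/2})$. Hence

$$|\Phi_j|\le C\ell^{-3/2}+C\ell^{-1/2}|\eta_j|. \tag{8}$$

*The interaction.* Write $D^{jl}_t=X^j_t-X^l_t$ and $A=\sum_jA^j_n$. By (7),

$$\eta_j=w_j\big[G_n(0)-G_n(e)\big]+\sum_{l\ne j}\Big\{w_l\big[G_n(D^{jl}_0)-G_n(D^{jl}_t)\big]+iu_l\theta_l\cdot\varphi(D^{jl}_t)+v_l\chi(D^{jl}_t)\Big\}.$$

For $t\le n$ we have $|D^{jl}_t-D^{jl}_0|\le A$. So (3) gives

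$$|\eta_j|\le\frac{C\ln(2+A)}{\ell}+\frac C{\sqrt\ell}\sum_{l\ne j}\frac1{|D^{jl}_t|}.$$

Insert this in (8) and sum (1) over $t<n$:

$$|\mathbb EZ_nU_n-U_0|\le\frac C\ell+\frac{C\,\mathbb E[A\ln(2+A)]}{\ell^{3/2}}+\frac C\ell\sum_{j\ne l}\mathbb E\sum_{t<n}\frac{\mathbf 1_{\{|R^j_t|=1\}}}{|D^{jl}_t|}.$$

Since $\ln(2+A)\le\ln\ell+(2+A)/\ell$, Lemma 1(a) gives $\mathbb E[A\ln(2+A)]\le C\ell\ln\ell$. In the last sum, the times with $|D^{jl}_t|>\sqrt\ell$ contribute at most $\mathbb EA/\sqrt\ell\le C\sqrt\ell$. By Lemma 1(b), the other times contribute at most

$$C\ln\ell\sum_{0<|D|\le\sqrt\ell}|D|^{-1}\le C\sqrt\ell\,\ln\ell .$$

Thus $\mathbb EZ_nU_n=U_0+O(\ln\ell/\sqrt\ell)$.

*The end points.* By (2),

$$U_0=1-\gamma^T\Lambda(I+\Gamma\Lambda)^{-1}\mathbf 1+O(\ell^{-1/2}).$$

By (3), Jensen's inequality and Lemma 1(a),

$$\mathbb EG_n(R^j_n)\le\sum_{t<n}p_{n+t}(x_j)+C\,\mathbb E\ln(2+N^j_n)\le C\ln\ell .$$

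So $\mathbb E|U_n-1|=O(\ell^{-1/2})$, and (6) follows. ∎

### 4.2. The limiting distributions

Let the initial positions depend on $n$. The entries of $\Gamma$ and $\gamma$ lie in $[0,1]$, so they converge along a subsequence of any given sequence. The next statement therefore lists all possible limit laws.

**Corollary 2.** *Suppose that $\Gamma\to\Gamma_*$ and $\gamma\to\gamma_*$. Then*

$$\Big(\frac{\pi N^j_n}{\ell},\frac{\rho^j_n}{\sqrt\ell}\Big)_{j\le m}\ \Longrightarrow\ \Big(T_j,\frac{\sqrt{2T_j}}{\kappa}\,Y_j\Big)_{j\le m}.$$

*The $Y_j$ are standard planar Gaussian vectors, independent of each other and of $(T_j)$, and*

$$\mathbb E\,e^{-\sum\lambda_jT_j}=1-\gamma_*^T\Lambda(I+\Gamma_*\Lambda)^{-1}\mathbf 1 .$$

*If $|x_j|=n^{o(1)}$ for all $j$, then all the $T_j$ equal one exponential variable $T$ of mean $1$. In that case the displacements have the limiting density*

$$f_m(y)=2(\pi-1)^m\Big(\frac{\kappa|y|}2\Big)^{1-m}K_{m-1}(\kappa|y|),\qquad y\in\mathbb R^{2m}. \tag{9}$$

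*Proof.* The limit of (6) is continuous and equals $1$ at the origin, so the continuity theorem applies. It depends on $(k_j,s_j)$ only through $s_j+|k_j|^2/\kappa^2$, which identifies the Gaussian mixture.

In the last case all entries of $\Gamma_*$ and $\gamma_*$ equal $1$, and the transform is $(1+\sum_j\lambda_j)^{-1}$. The density is

$$\int_0^\infty\Big(\frac{\kappa^2}{4\pi T}\Big)^m\exp\Big(-T-\frac{\kappa^2|y|^2}{4T}\Big)\,dT,$$

which equals (9). ∎

For $m=1$ we recover $f_1(y)=2(\pi-1)K_0(\kappa|y|)$, the law of [1, 2].

To see how far the dependence reaches, keep $x_1$ fixed and let $|x_2|=n^{\alpha/2+o(1)}$ with $0\le\alpha\le1$. Then

$$\mathbb E\,e^{-\lambda_1T_1-\lambda_2T_2}=\frac{1+\alpha\lambda_2}{1+\lambda_1+\lambda_2+\alpha(2-\alpha)\lambda_1\lambda_2},\qquad\mathrm{Cov}(T_1,T_2)=(1-\alpha)^2 .$$

Each particle travels only a distance of order $\sqrt{\ln n}$. Yet the two motions stay dependent at every separation $n^{\alpha/2}$ with $\alpha<1$.

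### 4.3. The distribution of displacements in a single run

**Theorem 3.** *Almost surely, in the sense of weak convergence,*

$$\frac1{|\mathcal V_n|}\sum_{x\in\mathcal V_n}\delta_{\rho_n(x)/\sqrt{\ln n}}\ \longrightarrow\ 2(\pi-1)K_0(\kappa|y|)\,d^2y .$$

*Proof.* Let $f$ be continuous with compact support, and put $\Sigma_n=\sum_{x\in\mathcal V_n}f(\rho_n(x)/\sqrt\ell)$. By (4), and because a countable family of such $f$ determines the limit, it suffices to show that $\Sigma_n/(\pi n/\ell)\to\int ff_1$ almost surely.

*The mean.* A particle that is first moved at time $t$ is then adjacent to the vacancy. Apply the Markov property and Corollary 2 with $m=1$. Uniformly in $t\le n-n/\ell$, the conditional mean of its term is $\int ff_1+o(1)$. By Lemma 1(d), the particles first moved later contribute $O(n/\ell^2)$. Hence

$$\mathbb E\Sigma_n=\frac{\pi n}\ell\Big(\int ff_1+o(1)\Big). \tag{10}$$

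*Blocks.* For $2^k\le n<2^{k+1}$, cut time into $J=\lfloor n/B\rfloor$ blocks of length $B=\lfloor2^k/k^6\rfloor$ and one shorter block. Then $JB\sim n$ and $\ln B\sim\ell$.

Let $\xi$ be a function of $B$ consecutive steps with $|\xi|\le CB$. Its values $\xi_i$ on the full blocks are independent and identically distributed. By Kolmogorov's inequality, the probability that one of the first $3k^6$ centred partial sums exceeds $2^k/k^2$ in absolute value is $O(k^{-2})$. By the Borel–Cantelli lemma, almost surely

$$\sum_{i\le J}\xi_i=J\,\mathbb E\xi+O(n/\ell^2). \tag{11}$$

Let $m_x$ be the number of blocks in which particle $x$ moves. Taking $\xi=|\mathcal V_B|$ in (11) gives $\sum_xm_x\sim\pi n/\ell$. By (4), also $\#\{x:m_x\ge1\}\sim\pi n/\ell$. It follows that

$$\sum_{x:\,m_x\ge2}m_x=o(n/\ell).$$

A particle with $m_x=1$ makes its whole displacement within one block. Take $\xi=\Sigma_B$. Since $f(y/\sqrt\ell)-f(y/\sqrt{\ln B})\to0$ uniformly in $y$, we get $\Sigma_n=\sum_{i\le J}\xi_i+o(n/\ell)$. Now (10) and (11) complete the proof. ∎

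### 4.4. The number of moves needed to restore the crystal

Let $L_n$ be the least number of moves that leads from the configuration at time $n$ back to the initial one. Let $H_n=\sum_x\|\rho_n(x)\|$. A move displaces one particle by one unit, so $H_n\le L_n\le n$.

**Theorem 4.** *Almost surely and in mean,*

$$L_n\sim H_n\sim\sqrt{\frac\pi{\pi-1}}\;\frac n{\sqrt{\ln n}} .$$

The idea is to exchange particles between pairs of small cells along closed tracks, on which nearly every move takes a particle towards its home. This requires the traffic between two cells to be balanced, which we deduce from the two-particle law.

Fix $0<\varepsilon\le1$ and $M\ge8$. Tile $\mathbb Z^2$ by square *cells* of side $h=\lceil\varepsilon\sqrt\ell\,\rceil$. Let $d(Q,Q')$ be the lattice distance between the centres of two cells, and put

$$\nu(Q,Q')=\#\{x\in Q\setminus\{0\}:X_n(x)\in Q'\}.$$

Call a pair of cells *near* if $0<d(Q,Q')\le M\sqrt\ell$. A pair becomes *active* at the first time $\tau$ at which the vacancy is within distance $1$ of $Q\cup Q'$. Let $P_n$ be the number of near pairs with $\tau\le n$. In this section $O(\cdot)$ and $o(\cdot)$ may depend on $\varepsilon$ and $M$, but $C$ does not.

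**Lemma 5.** *We have $\mathbb EP_n=O(n/\ell^2)$ and*

$$\mathbb E\sum_{\text{near pairs}}|\nu(Q,Q')-\nu(Q',Q)|=o(n/\ell).$$

*Proof.* Each cell belongs to $O(1)$ near pairs. When such a pair becomes active, all its sites are within distance $\ell$ of the vacancy. Lemma 1(d) therefore gives $\mathbb EP_n=O(h^{-2}n/\ell)=O(n/\ell^2)$.

For the same reason, the pairs with $n-n/\ell<\tau\le n$ contribute $O(n/\ell^2)$ to the expected sum. The pairs containing the origin contribute $O(\ell)$, and those with $\tau>n$ contribute nothing.

Take any other near pair and condition on $\mathcal F_\tau$. Its particles have not yet moved, they lie within distance $O(\sqrt\ell)$ of the vacancy, and at least $n/\ell$ steps remain. Write

$$\nu(Q,Q')-\nu(Q',Q)=\sum_{x\in Q\cup Q'}I(x),$$

where $I(x)=\mathbf 1\{X_n(x)\in Q'\}$ for $x\in Q$ and $I(x)=-\mathbf 1\{X_n(x)\in Q\}$ for $x\in Q'$.

Corollary 2 with $m=2$ holds along every sequence of such starting data, and so it holds uniformly. The limit has a density, so the convergence is also uniform over rectangles. Let $\zeta$ be $\sqrt{2T\ell}\,Y_1/\kappa$ rounded to the nearest lattice point. Put

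$$\psi(x)=\begin{cases}\phantom{-}\mathbb P(x+\zeta\in Q'\mid T),&x\in Q,\\-\mathbb P(x+\zeta\in Q\mid T),&x\in Q'.\end{cases}$$

The two limiting displacements are independent given $T$. Hence, uniformly over $x\ne y$,

$$\mathbb E[I(x)I(y)\mid\mathcal F_\tau]=\mathbb E[\psi(x)\psi(y)]+o(1).$$

Given $T$, the law of $\zeta$ is symmetric, so $\sum_x\psi(x)=0$. Therefore $\mathbb E[(\sum_xI(x))^2\mid\mathcal F_\tau]=o(h^4)$. These pairs thus contribute $o(h^2)\,\mathbb EP_n=o(n/\ell)$. ∎

*Proof of Theorem 4.* Write $c_*=\sqrt{\pi/(\pi-1)}$.

*Lower bound.* Under $f_1$ each coordinate has characteristic function $(1+k^2/\kappa^2)^{-1}$, and hence mean absolute value $1/\kappa$. So $\pi\int\|y\|f_1(y)\,d^2y=2\pi/\kappa=c_*$. Theorem 3 and (4) give

$$\liminf_n\sqrt\ell\,H_n/n\ge c_*\quad\text{almost surely.}$$

By Lemma 1(c),

$$\mathbb E\sum_x\|\rho_n(x)\|\,\mathbf 1\{\|\rho_n(x)\|\ge\tfrac12M\sqrt\ell\}\le\frac{Cn}{M\sqrt\ell}. \tag{12}$$

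Together with (10), this gives $\mathbb EH_n\sim c_*n/\sqrt\ell$.

*Upper bound in mean.* For each near pair, let $b$ be the largest even integer not exceeding $\min\{\nu(Q,Q'),\nu(Q',Q)\}$. Select $b$ particles that have gone from $Q$ to $Q'$ and $b$ that have gone from $Q'$ to $Q$, and match them. No particle is selected twice.

Send the vacancy on a tour, as defined in Appendix B, of the connected set $W=\{S_0,\dots,S_n\}$. This set contains the present site of every displaced particle. For each pair with $b>0$, stop at the nominal site $s\in Q$ of one selected particle. Let $s'$ be the corresponding site of $Q'$. The selected particles are then within distance $3h$ of $s$ or of $s'$, and we exchange them by Lemma B3. The number of moves is at most

$$2|W|+\sum_{\text{pairs with }b>0}\big[2b\,d(Q,Q')+Cbh+C\,d(Q,Q')^2\big].$$

Each selected particle has $\|\rho_n\|\ge d(Q,Q')-2h$. The total is therefore at most

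$$H_n+Ch|W|+CM^2\ell P_n. \tag{13}$$

Let $H'$ be the sum of the particles' distances from home after the tour. There are three contributions.

1. A particle that was exchanged, or was already in its home cell, contributes at most $2h$.
2. An active near pair has at most $|\nu(Q,Q')-\nu(Q',Q)|+2$ unselected particles that have crossed between its cells. Each contributes $O(\sqrt\ell)$.
3. Every remaining particle has $\|\rho_n\|\ge\frac12M\sqrt\ell$.

By (4), Lemma 5 and (12),

$$\mathbb EH'\le\big(C\varepsilon+C/M+o(1)\big)\,n/\sqrt\ell .$$

Now take the vacancy to the origin along a shortest path, and finish with Lemma B2. This costs at most $C(H'+|W|+\|S_n\|)$ moves. Adding (13), we obtain

$$\mathbb EL_n\le\big(c_*+C\varepsilon+C/M+o(1)\big)\,n/\sqrt\ell .$$

Let $n\to\infty$, then $\varepsilon\to0$ and $M\to\infty$. This gives $\mathbb EL_n\sim c_*n/\sqrt\ell$.

*Almost sure upper bound.* The blocks of Section 4.3 can be undone one at a time, in reverse order. The least number of moves that undoes a block depends only on the steps in that block. Hence $L_n\le\sum_{i\le J}\xi_i+B$ with $\xi=L_B\le B$. By (11), $\limsup\sqrt\ell\,L_n/n\le c_*$ almost surely. Since $H_n\le L_n$, both quantities have the stated asymptotics. ∎

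## 5. Conclusions and summary

We have extended the planar theory of the vacancy driven walk from one particle to many.

(i) Formula (6) gives the joint law of any fixed number of tags, wherever they start. In the limit they interact only through their numbers of encounters with the vacancy.

(ii) A cluster of $m$ particles shares one exponential clock and has the density (9).

(iii) The $K_0$ law is the almost sure histogram of a single run.

(iv) The effect of $n$ random moves can be undone in about $1.211\,n/\sqrt{\ln n}$ moves, and no fewer.

We do not claim that the error term in (6) is optimal. The fluctuations of $L_n$ are left open.

## Appendix A. Encounters at a given separation

We prove Lemma 1(b). The pair $(r,D)=(S-X^j,\,X^l-X^j)$ is a Markov chain on

$$\Omega=\{(r,D):r\ne0,\ D\ne0,\ r\ne D\}.$$

Its kernel $P$ is symmetric, because every move is undone by the opposite move. Let $\mathcal E(f)=\langle f,(I-P)f\rangle$, with counting measure. We claim that for every state $\omega=(e,D_0)$ and every real square-summable $f$,

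$$f(\omega)^2\le C\ln\ell\,\big(\mathcal E(f)+\langle f,f\rangle/n\big). \tag{A1}$$

To see that this suffices, take $q=1-1/n$ and $f=(I-qP)^{-1}\delta_\omega$. Then $f(\omega)=q\,\mathcal E(f)+\langle f,f\rangle/n$, so (A1) gives $f(\omega)\le C\ln\ell$. From any starting state, the expected number of visits to $\omega$ before time $n$ is at most $q^{-n}f(\omega)\le4f(\omega)$. Summing over the four vectors $e$ gives Lemma 1(b).

We derive (A1) by using a planar inequality twice. For square-summable $F$ on $\mathbb Z^2$, $y\in\mathbb Z^2$ and $u\ge2$,

$$F(y)^2\le C\ln u\,\Big(\sum_{\text{edges}}(\nabla F)^2+\frac1u\sum F^2\Big). \tag{A2}$$

This is the Cauchy–Schwarz inequality in Fourier space, with $\int_{[-\pi,\pi]^2}(|k|^2+1/u)^{-1}d^2k\le C\ln u$.

Define a map $(r,D)\mapsto(r^*,D^*)$ from $\mathbb Z^2\times\mathbb Z^2$ to $\Omega$ as follows. Put $D^*=D$ if $D\ne0$, and $D^*=e_1$ otherwise. Put $r^*=r$ if $r\notin\{0,D^*\}$, and otherwise let $r^*$ be a neighbour of $r$ outside $\{0,D^*\}$. Each state has boundedly many preimages.

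The images of $(r,D)$ and $(r+e,D)$ are joined by boundedly many moves. Indeed, the vacancy can avoid two given sites by a bounded detour.

The same holds for the images of $(0,D)$ and $(0,D+e)$. If $D$ and $D+e$ are nonzero, bring the vacancy to $r=-e$ and let it hit particle $j$. This changes $D$ to $D+e$. If one of them is zero, both images have unit separation, and at most four such operations suffice.

Put $F(r,D)=f(r^*,D^*)$. The connecting paths have bounded length and the chain has bounded degree, so each transition is used boundedly often. Consequently

$$\sum_{r,D}(\nabla_rF)^2+\sum_D\big(\nabla_DF(0,\cdot)\big)^2\le C\mathcal E(f),\qquad\sum F^2\le C\langle f,f\rangle .$$

Apply (A2) in the variable $r$ with $u=n$, and sum over $D$:

$$\sum_DF(0,D)^2\le C\ell\,\big(\mathcal E(f)+\langle f,f\rangle/n\big).$$

Next apply (A2) to $F(0,\cdot)$ with $u=\ell$:

$$F(0,D_0)^2\le C\ln\ell\,\big(\mathcal E(f)+\langle f,f\rangle/n\big).$$

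Finally, $\omega$ is boundedly many moves from the image of $(0,D_0)$. So $f(\omega)^2\le2F(0,D_0)^2+C\mathcal E(f)$, which proves (A1).

## Appendix B. Rearranging the particles

Distances here are lattice distances. A configuration is a finitely supported permutation of $\mathbb Z^2$, with the vacancy carrying the label $0$. Call it *admissible* if its sign is $(-1)^{\|s\|}$, where $s$ is the site of the vacancy. Moves preserve admissibility.

We use the classical theorem on the sliding puzzle [18] in the following form. If two admissible configurations agree outside a $9\times9$ square, and both have the vacancy inside it, then they are joined by moves inside that square. The number of moves needed is therefore bounded.

A *free step* is an arbitrary rearrangement of the $5\times5$ square centred at the vacancy.

**Lemma B1.** *If two admissible configurations are joined by $q$ free steps, they are joined by at most $Cq$ moves.*

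*Proof.* In each inadmissible intermediate configuration, transpose the particles at $s+e_1$ and $s+2e_1$. Consecutive configurations are now admissible and agree outside a $9\times9$ square containing both positions of the vacancy. ∎

**Jumps.** The vacancy can be exchanged with a particle at distance $d$, leaving all else fixed, in at most $3d$ free steps. (Compare [9, Lemma 3.3].) First walk to the particle along a shortest path. Then bring the particle and the vacancy back together, each free step passing one other particle over the two of them. Then walk forward again.

By successive jumps, the particles at $y_1,\dots,y_r$ can be permuted cyclically, with the vacancy returning to $s$. With $y_{r+1}=y_1$, the number of free steps is at most

$$6\|s-y_1\|+3\sum_k\|y_{k+1}-y_k\|. \tag{B1}$$

**Tours.** We adapt a device from [12]. Let $W$ be a finite connected set containing the vacancy. A *tour* is a depth-first traversal of a spanning tree of $W$, rooted at the vacancy. It takes $2(|W|-1)$ moves and returns everything to its place.

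During the tour, the *nominal* site of a particle is the site it would occupy if the vacancy went straight back to the root along the tree. That path is simple, so each particle is within distance $1$ of its nominal site. Suppose we interrupt the tour to permute some particles among themselves, and resume from the same site. Then their nominal sites undergo the same permutation.

**Lemma B2.** *Let two admissible configurations have the vacancy at the same site, and agree outside a finite connected set $W$ containing that site. Let $H$ be the sum, over all particles, of the distance between their two positions. Then the configurations are joined by at most $C(H+|W|)$ moves.*

*Proof.* Split the required permutation into disjoint cycles and make a tour of $W$. Perform each cycle by jumps when the tour first reaches one of its nominal sites. By (B1), a cycle costs at most $C$ times its contribution to $H$. Now apply Lemma B1. ∎

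**Lemma B3 (conveyor).** *Let an admissible configuration have the vacancy at $s$. Let $d=\|s'-s\|$ and $h\ge1$. Suppose we are given an even number $b$ of disjoint pairs of particles, each with one member within distance $h$ of $s$ and the other within distance $h$ of $s'$. Then the members of every pair can be exchanged, with all else ending where it began, in at most*

$$2bd+C(bh+d^2)$$

*moves.*

*Proof.* If $d\le20h$, use (B1) and Lemma B1. Suppose that $d>20h$. We may assume that $s$ and $s'$ lie in different rows and columns. Indeed, shifting $s'$ by one site changes $d$ and $h$ by at most $1$, which the error term absorbs.

The boundary of the rectangle with opposite corners $s$ and $s'$ is a simple loop

$$v_0=s,\ v_1,\ \dots,\ v_d=s',\ \dots,\ v_{2d}=s .$$

Set aside the $O(h)$ pairs that have a member on the loop, and number the others $1,\dots,b'$. Near each of $s$ and $s'$, choose two spare particles off the loop, at distance between $h+2$ and $h+4$ from that corner.

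Let the vacancy go round the loop $b'$ times, which takes $2b'd$ moves. During circuit $k$ it stops twice.

- At $s$, exchange the particle at $v_1$ with the member of pair $k$ that is near $s$.
- At $s'$, exchange the particle at $v_{d+1}$ with the member of pair $k$ that is near $s'$.

At each stop also transpose the two nearby spare particles, so that the permutation is even. By (B1) and Lemma B1, a stop costs at most $Ch$ moves.

Each circuit shifts the particles on the loop one place against the direction of the vacancy. A particle loaded at $s$ in circuit $k$ is unloaded at $s'$ in circuit $k+d-1$. One loaded at $s'$ in circuit $k$ is unloaded at $s$ in circuit $k+d$. So, for $k\le b'-d$, both members of pair $k$ end within distance $2h$ of their prescribed sites.

Only $O(d)$ other particles can be out of place. They belong to the last $d$ pairs, the pairs set aside, the original contents of the loop, or the spares. Each is within distance $O(d)$ of its prescribed site.

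All discrepancies lie in the union of the loop and the balls of radius $h+4$ about $s$ and $s'$. This set is connected and has $O(d^2)$ sites. The target configuration is admissible because $b$ is even. Lemma B2 reaches it in $C(bh+d^2)$ further moves. ∎
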